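\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lag}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
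\newcommand{\cW}{\mathcal{W}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{SUSY W-algebras for arbitrary odd nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be $\gl(m|n)$ or a basic Lie superalgebra other than $\psl(n|n)$, let $f\in\g$ be any odd nilpotent element, and put $F=-\frac12[f,f]$. We construct the SUSY W-algebra $W^k_{N=1}(\g,f)$ without assuming that $f$ lies in an $\osp(1|2)$ subalgebra, and show that it is independent of all choices. For $k\neq-h^\vee$ we prove that $W^k_{N=1}(\g,f)\simeq W^k(\g,F)\otimes\cF(\g_f)$, where $\cF(\g_f)$ is the free superfermion algebra of $\g_f=\g^f/(\g^f\cap[f,\g])$. This removes the $\osp(1|2)$ hypothesis from a theorem of Linshaw, Song and Suh. When $[f,f]=0$, it shows that the Kac--Todorov construction needs fermions only for the Duflo--Serganova reduction of $\g$.
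\end{abstract}

\maketitle

\section{Introduction}

Kac and Todorov \cite{KT85} showed that, at non-critical level, the affine vertex algebra $V^k(\g)$ becomes superconformal after tensoring with the free superfermion algebra $\cF(\g)$. The product is the supersymmetric (SUSY) affine vertex algebra $V^k_{N=1}(\g)$. Its Hamiltonian reductions, the SUSY W-algebras $W^k_{N=1}(\g,f)$, were introduced by Madsen and Ragoucy \cite{MR94} and developed by Molev, Ragoucy and Suh \cite{MRS21}. They are attached to an odd element $f$ of a subalgebra $\osp(1|2)\subset\g$. Madsen and Ragoucy proposed that
\begin{equation}\label{eq:LSS}
W^k_{N=1}(\g,f)\simeq W^k(\g,F)\otimes\cF(\g^f_0),\qquad F=-\tfrac12[f,f],\quad k\neq-h^\vee,
\end{equation}
where $\g^f_0$ is the centralizer of $\osp(1|2)$. This was proved for principal $f$ by Genra, Song and Suh \cite{GSS25}, and for every $\osp(1|2)$ subalgebra by Linshaw, Song and Suh \cite[Theorem 1.1]{LSS25}. Both proofs compare screening operators.

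The $\osp(1|2)$ hypothesis is a real restriction, because the Jacobson--Morozov theorem fails for odd elements \cite{ES22,ES26}. A nonzero odd nilpotent of $\gl(m|n)$ lies in an $\osp(1|2)$ subalgebra only if all its Jordan blocks have odd size. The hypothesis also excludes every nonzero $f$ with $[f,f]=0$, and for $n\geq2$ it excludes every odd square root of the principal nilpotent of $\gl(n|n)$. The goal of this paper is to remove it. The role of $\g^f_0$ is then played by
\[
\g_f:=\g^f/(\g^f\cap[f,\g]),\qquad \g^f=\ker(\ad f).
\]

\begin{theorem}[Theorems \ref{thm:exist}, \ref{thm:structure}, \ref{thm:main} and Corollary \ref{cor:sc}]\label{thm:intro}
Let $\g$ be one of
\begin{equation}\label{eq:list}
\gl(m|n),\quad \sll(m|n)\ (m\neq n),\quad \osp(m|2n),\quad D(2,1;\alpha),\quad G(3),\quad F(4).
\end{equation}
Let $f\in\g$ be any odd nilpotent element and $F=-\frac12[f,f]$.
\begin{enumerate}
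\item The element $f$ has a good grading, which defines a SUSY BRST complex. For every $k\in\CC$, its cohomology $W^k_{N=1}(\g,f)$ is freely generated by $\dim\g^f$ superfields. Up to isomorphism of SUSY vertex algebras, it depends only on $\g$, $f$ and $k$.
\item For every $k\neq-h^\vee$, the algebra $W^k_{N=1}(\g,f)$ has a superconformal vector, and as vertex algebras
\[
W^k_{N=1}(\g,f)\simeq W^k(\g,F)\otimes\cF(\g_f).
\]
\end{enumerate}
The same holds for $\g=\psl(n|n)$ if $f$ is a nilpotent matrix with at least one Jordan block of odd size.
\end{theorem}

When $f$ lies in an $\osp(1|2)$ subalgebra, our complex is that of \cite{MRS21} and we recover \eqref{eq:LSS}. The remaining orbits give the following consequences for $k\neq-h^\vee$.
\begin{enumerate}
\item If $[f,f]=0$, then $\g_f$ is the Duflo--Serganova reduction of $\g$, and $V^k(\g)\otimes\cF(\g_f)$ is superconformal. In particular, $V^k(\g)$ itself is superconformal for $\g=\gl(n|n)$, $\sll(n+1|n)$, $\osp(2n|2n)$ and $\osp(2n+1|2n)$. (Corollary \ref{cor:DS})
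\item If $F\in\gl(n|n)$ is a nilpotent with the same Jordan type on $\CC^{n|0}$ and $\CC^{0|n}$, then $W^k(\gl(n|n),F)$ is itself a SUSY W-algebra. This includes the principal W-superalgebra. (Corollary \ref{cor:gl})
\end{enumerate}
Two special cases have predecessors. Supersymmetry generators built from $\gl(n|n)$ currents appear in the physics literature \cite{IR94,CR10}, and a classical SUSY W-algebra for $\gl(n|n)$ was studied by Carpentier and Suh \cite{CS24}.

The assumption $k\neq-h^\vee$ cannot be dropped from (2). In $\psl(n|n)$ our construction breaks down when all blocks of $f$ have even size, and we treat such $f$ only as elements of $\gl(n|n)$. See Remark \ref{rem:limits} for both points.

The main difficulty is that a grading which is good for $f$ is usually not good for $F$. The two reductions then use different nilpotent subalgebras, and there is no common Miura map. Instead, we place both complexes in families over $\CC[t]$ which become free field complexes at $t=0$. We compare them there by linear algebra, lift the comparison modulo every power of $t$, and use a grading to return to $t=1$. The resulting isomorphism is constructed inductively, so it is less explicit than the one in \cite{LSS25}.

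The method draws on several known ideas. Passing from a formal family to an algebraic one by a grading is used in \cite{Lo10,AKM15}. The uniqueness of a BRST charge up to canonical transformations goes back to \cite{FHST89}. Removing an acyclic part of the BRST complex is the technique of \cite{dBT94,KW04}. For finite W-algebras, independence of the Lagrangian and of the good grading is due to \cite{GG02,BG07}.

Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:good} we construct good gradings and SUSY W-algebras. Section \ref{sec:families} contains the comparison principle, and Section \ref{sec:main} applies it to prove the main theorem.

\section{Vertex algebras and SUSY vertex algebras}\label{sec:prelim}

\subsection{Conventions}
Vector spaces are superspaces over $\CC$, and subspaces are homogeneous for the parity $p$. A bar denotes parity reversal. Products of fields are normally ordered and nested to the right. A \emph{weight grading} of a vertex algebra is a $\mathbb Q$-grading in which the vacuum has weight $0$ and $a_{(n)}b$ has weight $\mathrm{wt}(a)+\mathrm{wt}(b)-n-1$.

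A \emph{SUSY vertex algebra} is a vertex algebra with an odd derivation $D$ such that $D^2=\partial$ \cite{HK07}. An odd element $\tau$ is a \emph{superconformal vector} if $\tau_{(0)}=D$, the vector $L=\frac12D\tau$ is conformal, and $G_r=\tau_{(r+1/2)}$ and $L_n=L_{(n+1)}$ satisfy the Neveu--Schwarz relations. Conformal weights need not be half-integers.

Let $\cE$ be a finite-dimensional space with an even skew-supersymmetric form $\omega$, possibly degenerate. We write $\cS(\cE)$ for the vertex algebra freely generated by $\cE$ with $[a{}_\lambda b]=\omega(a,b)$. For a space $\mathfrak a$ with a nondegenerate supersymmetric form, $\cF(\mathfrak a)=\cS(\bar{\mathfrak a})$ with $\omega(\bar a,\bar b)=(a|b)$.

\subsection{Affine vertex algebras}
Throughout, $\g$ is $\psl(n|n)$ or belongs to \eqref{eq:list}. We fix a nondegenerate even invariant supersymmetric form $(\,|\,)$, and let $\kappa_\g$ be the Killing form. For simple $\g$, define $h^\vee$ by $\kappa_\g=2h^\vee(\,|\,)$. For $\gl(m|n)$, take the supertrace form and $h^\vee=m-n$. Put
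\[
\ell=k+h^\vee,\qquad \kappa=\ell(\,|\,)-\tfrac12\kappa_\g,
\]
and let $V^k(\g)$ be the affine vertex algebra with the form $\kappa$. For simple $\g$ we have $\kappa=k(\,|\,)$.

The SUSY affine vertex algebra $V^k_{N=1}(\g)$ is freely generated by the fields $\bar a$ and $a:=D\bar a$ for $a\in\g$, with
\begin{equation}\label{eq:affine}
[\bar a{}_\lambda\bar b]=(-1)^{p(a)}\ell(a|b),\qquad[\bar a{}_\lambda b]=\overline{[a,b]},\qquad[a{}_\lambda b]=[a,b]+\lambda\ell(a|b).
\end{equation}
The convention of \cite{LSS25} differs by the substitution $\bar a\mapsto\sqrt{-1}^{\,p(a)}\bar a$. We use the following result, whose proof needs only the invariance and nondegeneracy of the form.

\begin{lemma}[{\cite{KT85}, \cite[Example 2.1 and Lemma 4.1]{LSS25}}]\label{lem:KT}
Let $\ell\neq0$. For $a\in\g$ there is a quadratic expression $q_a$ in the fields $\bar\g$ such that $J_a=a-q_a$ commutes with $\bar\g$ and
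\[
[J_a{}_\lambda J_b]=J_{[a,b]}+\lambda\kappa(a,b).
\]
Thus $V^k_{N=1}(\g)\simeq V^k(\g)\otimes\cF(\g)$. Moreover, $V^k_{N=1}(\g)$ has a superconformal vector $\tau_\g$, the Kac--Todorov vector, for which $\bar\g$ has weight $\frac12$. Both $a\mapsto q_a$ and $\tau_\g$ are invariant under the automorphisms of $\g$ that preserve the form.
\end{lemma}

We denote the central charge of $\tau_\g$ by $c_{KT}$.

\subsection{W-superalgebras}\label{sec:W}
Let $F\in\g_{\bar0}$ be nilpotent, and include it in an $\sll(2)$-triple $(E,H,F)$, which is zero if $F=0$. Let $\g(i)$ be the $i$-eigenspace of $\frac12\ad H$, and put $\n=\g(>0)$. The neutral fermion algebra $\cF^{\rm ne}$ has generators $\Phi_u$ for $u\in\g(\frac12)$, with $[\Phi_u{}_\lambda\Phi_v]=(F|[u,v])$. We set $\Phi_u=0$ for $u\in\g(\geq1)$.

The fields $J_u+\Phi_u+(F|u)$ for $u\in\n$ are currents of level zero in $V^k(\g)\otimes\cF^{\rm ne}$, and $W^k(\g,F)$ is the BRST cohomology with respect to them \cite{KRW03}. For a basis $\{u_\alpha\}$ of $\n$ and ghosts $b_\alpha,c^\alpha$, the differential is the zero mode of
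\begin{equation}\label{eq:KRW}
\sum_\alpha\big(J_{u_\alpha}+\Phi_{u_\alpha}+(F|u_\alpha)\big)c^\alpha+\sd_{\rm gh},
\end{equation}
where $\sd_{\rm gh}$ is the usual linear combination of the monomials $b_\gamma c^\alpha c^\beta$. Rescaling $F$ does not change $W^k(\g,F)$, since it is effected by an automorphism $\exp(s\ad H)$.

\section{Good gradings and SUSY W-algebras}\label{sec:good}

\subsection{Good gradings}
An odd element $f$ is \emph{nilpotent} if $F=-\frac12[f,f]$ is a nilpotent element of the reductive Lie algebra $\g_{\bar0}$. For $\gl$, $\sll$ and $\osp$ this means that $f$ is a nilpotent matrix.

Since $[f,\g]=(\g^f)^\perp$, the form of $\g$ induces a nondegenerate form on $\g_f$. Since $(\ad f)^2=-\ad F$, there is an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\g^f\longrightarrow\g^F\xrightarrow{\ \ad f\ }\g^f\longrightarrow\g_f\longrightarrow0.
\end{equation}

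\begin{definition}
A grading $\Gamma:\g=\bigoplus_{j\in\mathbb Q}\g_j$ of the Lie superalgebra $\g$ is \emph{good for $f$} if $(\g_i|\g_j)=0$ for $i+j\neq0$, and
\[
f\in\g_{-1/2},\qquad\g^f\subset\g_{<1/4}.
\]
\end{definition}

The odd form $\langle a,b\rangle=(f|[a,b])$ has radical $\g^f$ and pairs $\g_j$ with $\g_{1/2-j}$. For a good grading it is therefore nondegenerate on $\g_{1/4}$. Choose a subspace $\lag\subset\g_{1/4}$ equal to its own orthogonal in $\g_{1/4}$. The even part of $\g_{1/4}$ is always such a subspace, and we call it the \emph{standard choice}. Then
\[
\m=\lag\oplus\g_{>1/4}
\]
is a subalgebra with $(\m|\m)=0$ and $\langle\m,\m\rangle=0$. If $\m^-$ is a graded subspace such that
\begin{equation}\label{eq:split}
\g=\m\oplus\m^-\oplus\g^f,
\end{equation}
then $\langle\ ,\ \rangle$ pairs $\m$ and $\m^-$ perfectly.

\begin{theorem}\label{thm:exist}
If $\g$ belongs to \eqref{eq:list}, every odd nilpotent $f$ has a good grading given by $\ad x$ for a semisimple $x\in\g_{\bar0}$. A nilpotent $f\in\psl(n|n)$ represented by a nilpotent matrix with a Jordan block of odd size also has a good grading. In all these cases one can arrange that $\g^f\subset\g_{\leq0}$.
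\end{theorem}

\begin{proof}
\emph{The case $\gl(M)$.} Decompose $M$ into Jordan blocks $v,fv,\dots,f^{r-1}v$, with each top vector $v$ even or odd. Define
\begin{equation}\label{eq:x}
x\,f^iv=\Big(\frac{r-1}4-\frac i2\Big)f^iv.
\end{equation}
Then $[x,f]=-\frac12f$. Let $a\neq0$ be an endomorphism of degree $j$ with $af=\pm fa$. There is a block, of size $r$ say, whose top vector $v$ has $av\neq0$. The vector $av$ lies in $\ker f^r$ and has $x$-eigenvalue $\frac{r-1}4+j$. On the intersection of $\ker f^r$ with a block of size $r'$, the largest eigenvalue of $x$ is $\frac14(r-1-|r-r'|)$. Hence
\begin{equation}\label{eq:estimate}
j\leq-\tfrac14|r-r'|
\end{equation}
whenever $av$ has a nonzero component in a block of size $r'$. In particular $\gl(M)^f\subset\gl(M)_{\leq0}$.

\emph{The cases $\sll(m|n)$ and $\psl(n|n)$.} For $m\neq n$, subtract from $x$ a multiple of the identity $I$. For $\psl(n|n)$, use the grading induced by $x$, and let $\pi$ be the projection onto a block of odd size. Then $[\pi,f]=0$ and $\str\pi=\pm1$. If $[f,a]=sI$, then $s\str\pi=\str([\pi,f]a)=0$, so $s=0$. Thus $\psl(n|n)^f$ is the image of $\sll(n|n)^f$, and it lies in non-positive degrees.

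\emph{The case $\osp(M)$.} The filtration $M_{\leq j}$ by eigenvalues of $x$ does not depend on the Jordan basis. Indeed, two Jordan bases differ by an operator commuting with $f$, which preserves the filtration by \eqref{eq:estimate}.

Take the basis dual to our Jordan basis under the form of $M$. After reversing each block and changing signs, it is again a Jordan basis. Its operator $x'$ from \eqref{eq:x} is minus the adjoint of $x$. Therefore $x''=\frac12(x+x')$ lies in $\osp(M)_{\bar0}$, and $[x'',f]=-\frac12f$. The operator $x''$ preserves $M_{\leq j}$ and acts by $j$ on $M_{\leq j}/M_{<j}$. So it is diagonalizable and defines the same filtration. Elements of $\g^f$ preserve this filtration, and hence have non-positive degree for $\ad x''$.

\emph{Exceptional $\g$ with $F=0$.} We may assume $f\neq0$. Every nonzero self-commuting odd element of $D(2,1;\alpha)$, $G(3)$ or $F(4)$ is conjugate to a root vector of an isotropic root, and the Weyl group is transitive on these roots \cite{GHSS22}. So assume $f=e_{-\beta}$, and define $x$ in the Cartan subalgebra $\h$, as in the table. Here $\Sigma$ is the set of even roots $\gamma$ for which $\beta-\gamma$ is a root, and $\Sigma_0$ is the set of roots other than $\pm\beta$ orthogonal to $\beta$.
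\[
\begin{array}{c|c|c|c|c}
\g&\beta&x&\Sigma&\Sigma_0\\ \hline
D(2,1;\alpha)&\ve_1+\ve_2+\ve_3&\ve_i(x)=\frac16&2\ve_i&\emptyset\\[3pt]
G(3)&\ve_1+\delta&\begin{array}{c}\ve_1(x)=\frac13,\ \delta(x)=\frac16,\\ \ve_2(x)=\ve_3(x)=-\frac16\end{array}&\begin{array}{c}2\delta,\ \ve_1,\ -\ve_i,\ \ve_1-\ve_i\\ (i=2,3)\end{array}&\pm(\ve_2-\ve_3)\\[9pt]
F(4)&\frac12(\ve_1+\ve_2+\ve_3+\delta)&\ve_i(x)=\delta(x)=\frac14&\delta,\ \ve_i,\ \ve_i+\ve_j\ (i\neq j)&\ve_i-\ve_j\ (i\neq j)
\end{array}
\]
In each row $\beta(x)=\frac12$, and $0<\gamma(x)\leq\frac12$ for $\gamma\in\Sigma$. The roots in $\Sigma_0$ are even and vanish on $x$.

The space $[f,\g]$ lies in the span of $\h$, $f$, and the vectors $e_{-\gamma}$, $e_{\gamma-\beta}$ for $\gamma\in\Sigma$. So $[f,\g]\subset\g_{\leq0}$. If $e_\nu\in\g^f$ and $(\nu|\beta)\neq0$, then $e_\nu$ is a multiple of $[f,[e_\beta,e_\nu]]$. Also $e_\beta\notin\g^f$ and $f\in[f,\h]$. Hence $\g^f$ lies in the span of $[f,\g]$, $\h$ and the $e_\nu$ with $\nu\in\Sigma_0$, and $\g^f\subset\g_{\leq0}$. The same description shows, for every nonzero self-commuting $f$, that
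\begin{equation}\label{eq:defect}
(\g^f)_{\bar1}\subset[f,\g],\qquad\text{and the Lie algebra }[f,\g]_{\bar0}\text{ is solvable}.
\end{equation}

\emph{Exceptional $\g$ with $F\neq0$.} Use the grading $\g(i)$ of Section \ref{sec:W}. Since $f\in\g^F$, we can write $f=f_0+f_1+\cdots$ with $f_r\in\g^F\cap\g(-r/2)$. Comparing degrees gives
\[
[f_0,f_0]=0,\qquad[f_0,f_1]=0,\qquad[f_1,f_1]+2[f_0,f_2]=-2F.
\]
Suppose $f_0\neq0$. The space $[f_0,\g]$ is an ideal of $\g^{f_0}$. It contains $f_1$ by \eqref{eq:defect}, and hence contains $F$. The triple $(E,H,F)$ lies in $\g^{f_0}$, so it lies in this ideal. This contradicts \eqref{eq:defect}. Therefore $f_0=0$ and $[f_1,f_1]=-2F$.

If $f\neq f_1$, let $r\geq2$ be minimal with $f_r\neq0$. Then $[f_1,f_r]=0$. The image of $(\ad f_1)^2=-\ad F$ contains $\g(<0)$, so $f_r=[f_1,y]$ for an even $y\in\g(\frac{1-r}2)$. Moreover $[F,y]=-[f_1,f_r]=0$. Thus $\exp(\ad y)$ fixes $F$, removes $f_r$ from $f$, and otherwise changes only lower components. By induction, $f$ is conjugate to $f_1$. Since $\g^{f_1}\subset\g^F\subset\g(\leq0)$, a conjugate of $H/2$ defines the required grading.
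\end{proof}

\subsection{The SUSY BRST complex}
Fix a good grading $\Gamma$, a subspace $\lag$, and a homogeneous basis $\{u_\alpha\}$ of $\m$. Let $\cF^{\rm ch}_{N=1}(\m)$ be the SUSY vertex algebra freely generated by $\phi_\alpha$ of parity $p(\alpha):=p(u_\alpha)$ and $\phi^\alpha$ of the opposite parity, with nonzero brackets determined by
\[
[D\phi^\alpha{}_\lambda\phi_\beta]=[D\phi_\beta{}_\lambda\phi^\alpha]=\delta_{\alpha\beta}.
\]
We extend $u_\alpha\mapsto\phi_\alpha$ linearly, and give $\phi^\alpha$ and $\phi_\alpha$ charges $1$ and $-1$. In $V^k_{N=1}(\g)\otimes\cF^{\rm ch}_{N=1}(\m)$ put
\begin{equation}\label{eq:d}
d=\sum_\alpha\big(\bar u_\alpha-(f|u_\alpha)\big)\phi^\alpha+d_{\rm gh},\qquad d_{\rm gh}=\frac12\sum_{\alpha,\beta}(-1)^{p(\beta)}\phi_{[u_\alpha,u_\beta]}\phi^\beta\phi^\alpha.
\end{equation}
Up to sign conventions, this is the element of \cite{MRS21} with $\n$ replaced by $\m$; see also \cite{CSY26}. Besides the charge, the complex has a \emph{degree} induced by $\Gamma$. The fields $\bar u_\alpha$ and $\phi_\alpha$ have the degree of $u_\alpha$, and $\phi^\alpha$ has the opposite degree, which is negative.

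We have $[d{}_\lambda d]=0$, since the factors occurring in $d$ commute. The usual computation also gives $[Dd{}_\lambda d]=0$. Among the single contractions, $(-1)^{p(\alpha)}\overline{[u_\alpha,u_\beta]}\phi^\beta\phi^\alpha$ occurs with coefficient $1-\frac12-\frac12$. The terms containing $f$ vanish because $\langle\m,\m\rangle=0$, and the pure ghost terms cancel by the Jacobi identity. A multiple contraction would be a polynomial of degree $0$ and charge $2$ in the $\phi^\alpha$ and their derivatives, so it vanishes.

It follows that $[Dd{}_\lambda Dd]=0$, and that $Q=(Dd)_{(0)}$ is a differential anticommuting with $D$.

\begin{definition}
The \emph{SUSY W-algebra} of $\g$ and $f$ at level $k$ is
\[
W^k_{N=1}(\g,f)=H\big(V^k_{N=1}(\g)\otimes\cF^{\rm ch}_{N=1}(\m),Q\big).
\]
\end{definition}

The grading $\Gamma$ gives a weight grading $\Delta$ preserved by $Q$. For $a\in\g_j$ and $u_\alpha\in\g_j$ we set $\Delta(\bar a)=\Delta(\phi_\alpha)=\frac12-j$ and $\Delta(\phi^\alpha)=j$, and $D$ raises $\Delta$ by $\frac12$.

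\begin{proposition}\label{prop:sc}
Let $\ell\neq0$. Let $y\in\g_0$ be an even semisimple element with $[y,f]=-\frac12f$ and $[y,\m]\subset\m$. Then $W^k_{N=1}(\g,f)$ has a superconformal vector of central charge
\begin{equation}\label{eq:c}
c=c_{KT}+\str_\m(12\ad y-3)-12\ell(y|y).
\end{equation}
If $\Gamma$ is given by $\ad y$, the conformal weight is $\Delta$.
\end{proposition}

\begin{proof}
We may assume $[y,u_\alpha]=j_\alpha u_\alpha$. The ghost algebra has a superconformal vector $\tau_\cF$ for which $\phi^\alpha$ and $\phi_\alpha$ have weights $j_\alpha$ and $\frac12-j_\alpha$. It is a linear combination of $(\partial\phi_\alpha)\phi^\alpha$, $\phi_\alpha\partial\phi^\alpha$ and $(D\phi_\alpha)(D\phi^\alpha)$, and its central charge is $\sum_\alpha(-1)^{p(\alpha)}(12j_\alpha-3)$; see \cite{Song24} and \cite[Section 3.3]{LSS25}. Then
\[
\tau=\tau_\g+2\partial\bar y+\tau_\cF
\]
is superconformal with central charge \eqref{eq:c}, and $L_0d=\frac12d$. We must show that $Q\tau=0$.

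Use the auxiliary weight grading in which $\bar a$ and $\phi_\alpha$ have weight $\frac12$, $\phi^\alpha$ has weight $0$, and $D$ adds $\frac12$. It is non-negative. The vector $\tau$ has weight $\frac32$, degree $0$ and charge $0$. The part of $d$ containing $f$ has weight $0$, so every $G_r$ with $r>0$ kills it. The remaining part $d_{\rm st}$ has weight $\frac12$ and degree $0$, so $G_rd_{\rm st}=0$ for $r>\frac12$. Finally, $G_{1/2}d_{\rm st}$ has weight $0$ and charge $1$, so it is a linear combination of the $\phi^\alpha$. Since it has degree $0$, it vanishes.

Thus $G_rd=0$ for all $r>0$, and hence $L_nd=0$ for all $n>0$. The Neveu--Schwarz relations give $[\tau{}_\lambda Dd]=(\partial+\lambda)d$. By skew-symmetry $[Dd{}_\lambda\tau]$ is a multiple of $\lambda d$, so $Q\tau=0$.
\end{proof}

\section{Hamiltonian reductions in families}\label{sec:families}

\subsection{Reduction data}
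Let $R=\CC[t]$. A \emph{family} is a vertex algebra $V$ over $R$, freely generated by a finite-dimensional space $\cE$, such that
\[
[a{}_\lambda b]\in\omega(a,b)+t\,(R\otimes\cE+R[\lambda]),\qquad a,b\in\cE,
\]
for a form $\omega$ on $\cE$. Thus $V/tV=\cS(\cE)$. We also require two compatible weight gradings $w$ and $\Delta$, for which $\cE$ is graded and
\[
w>0\text{ on }\cE,\qquad w(t)<0,\qquad\Delta(t)=0.
\]
In this section, \emph{graded} refers to the parity and both weights, and also to the charge when ghosts are present. We write $\ch$ for the graded dimension.

Let $\cL\subset\cE$ be a graded isotropic subspace with $\cL\cap\rad\omega=0$, and let $\{u_\alpha\}$ be a homogeneous basis of $\cL$. Introduce ghosts $b_\alpha$ and $c^\alpha$ of parity opposite to $u_\alpha$ and of charges $-1$ and $1$, with $[c^\alpha{}_\lambda b_\beta]=\delta_{\alpha\beta}$. The weights of $b_\alpha$ are those of $u_\alpha$, and the weights of $c^\alpha$ are $1$ minus those of $u_\alpha$. Let $C$ be the tensor product of $V$ with the ghost algebra.

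\begin{definition}
The triple $(V,\cL,\sd)$ is a \emph{reduction datum} if
\[
\sd=\sum_\alpha u_\alpha c^\alpha+t\,\sd_{\rm gh}\in C
\]
is odd of weights $(1,1)$, the element $\sd_{\rm gh}$ is a $\CC$-linear combination of monomials $b_\gamma c^\alpha c^\beta$, and $[\sd{}_\lambda\sd]=0$. We put $Q=\sd_{(0)}$ and $\cW=H^0(C,Q)$.

It is a \emph{SUSY datum} if, in addition, the following hold.
\begin{enumerate}[(i)]
\item $V$ has an $R$-linear supersymmetry $D$ raising both weights by $\frac12$.
\item $\cE=\cE^\flat\oplus D\cE^\flat$ with both summands isotropic, and $\cL=\cL^\flat\oplus D\cL^\flat$ with $\cL^\flat\subset\cE^\flat$.
\item The ghosts are, up to sign, the fields $\phi_\alpha,D\phi_\alpha,\phi^\alpha,D\phi^\alpha$ attached to a basis $\{v_\alpha\}$ of $\cL^\flat$.
\item $\sd=Dd$, where $d\equiv\sum_\alpha v_\alpha\phi^\alpha$ modulo $t$ and $Qd=0$.
\end{enumerate}
\end{definition}

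\begin{lemma}\label{lem:koszul}
The cohomology of $C/tC$ is concentrated in charge $0$ and equals $\cS(\cL^\perp/\cL)$.
\end{lemma}

\begin{proof}
Write $\cE=\cL\oplus\cL^*\oplus\cE'$, where $\cL^*$ is graded, isotropic and dual to $\cL$, and $\cE'\simeq\cL^\perp/\cL$ is the orthogonal complement of $\cL\oplus\cL^*$. Then $C/tC=\cS(\cE')\otimes K$, where $K$ is generated by $\cL\oplus\cL^*$ and the ghosts, and $Q$ acts only on $K$. It maps the span of the $b_\alpha$ isomorphically onto $\cL$, and $\cL^*$ isomorphically onto the span of the $c^\alpha$. The negative modes of these fields supercommute, so $K$ is the supersymmetric algebra of a contractible complex. Hence $H(K)=\CC$.
\end{proof}

If $\omega$ is nondegenerate and $\cL=\cL^\perp$, then $V=R\otimes\cS(\cE)$ with $\sd_{\rm gh}=0$ is a reduction datum. We call it \emph{trivial}. Its complex is $R\otimes K$, so tensoring any datum with it does not change the cohomology.

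\subsection{Vanishing of cohomology}
A datum is \emph{regular} if $H^i(C)=0$ for $i\neq0$, and $\cW$ has a homogeneous $R$-basis with finitely many elements of each weight $\Delta$. In that case the long exact sequence gives
\begin{equation}\label{eq:special}
H(C/sC)=\cW/s\cW\qquad\text{for every nonzero }s\in R.
\end{equation}

\begin{proposition}\label{prop:regular}
Suppose that the datum is homogeneous for one more weight grading $\Delta'$, possibly equal to $\Delta$, with $\Delta'(t)=0$ and $\Delta'(\sd)=1$. Assume that
\[
\Delta'<1\text{ on }\cL,\qquad\Delta'>0\text{ on }\cE/\cL,\qquad\Delta>0\text{ on }\cL^\perp/\cL.
\]
Then the datum is regular.
\end{proposition}

\begin{proof}
We first show that each $\Delta'$-weight space of $H(C)$ is finitely generated over $R$.

Give $\cE$ and the $b_\alpha$ order $1$, and give the $c^\alpha$, $\partial$ and $t$ order $0$. Let $C_{\leq p}$ be the span of the products of order at most $p$. The bracket of two generators has order smaller than the sum of their orders. Hence $\gr C$ is the free supercommutative differential $R$-algebra on the generators. Since $\sd\in C_{\leq1}$, the differential preserves each $C_{\leq p}$.

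Put $\hat b_\alpha=Qb_\alpha$. It equals $u_\alpha$ plus $t$ times a linear combination of monomials $b_\gamma c^\beta$. So $[\hat b_\alpha{}_\lambda b_\beta]$ is $t$ times a linear combination of the $b_\gamma$. Applying $Q$, we see that $[\hat b_\alpha{}_\lambda\hat b_\beta]$ is $t$ times a linear combination of the $\hat b_\gamma$. The modes $b_{\alpha(n)}$ and $\hat b_{\alpha(n)}$ with $n<0$ are therefore an $R$-basis of a differential graded Lie superalgebra $\mathfrak k$, which is contractible as a complex. Let $\cU$ be its enveloping algebra over $R$, with augmentation ideal $\cU_+$. Symmetrization identifies $\cU$ with $S(\mathfrak k)$ as a complex, so $\cU_+$ is contractible.

Let $\{e_i\}$ be a homogeneous basis of a complement of $\cL$ in $\cE$. Let $B$ be the $R$-span of the ordered monomials in the $e_i$, the $c^\alpha$ and their derivatives. The symbols of $\hat b_\alpha,b_\alpha,e_i,c^\alpha$ freely generate $\gr C$. So the action map $\cU\otimes_RB\to C$ is an isomorphism of filtered modules, and
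\[
QB_{\leq p}\subset C_{\leq p}\subset B_{\leq p}+\cU_+B_{\leq p-1}.
\]
It follows that the $\cU_+B_{\leq p}$ are subcomplexes. Their successive quotients are tensor products of complexes $\cU_+\otimes_R(B_{\leq p}/B_{\leq p-1})$, and so are contractible. Thus $\cU_+B$ is acyclic, and $C\to C/\cU_+B\simeq B$ is a quasi-isomorphism. All $e_i$ and $c^\alpha$ have positive weight $\Delta'$, so each $\Delta'$-weight space of $B$ has finite rank. This proves the claim.

In particular, $w$ is bounded above on each $\Delta'$-weight space of $H(C)$. Consider the long exact sequence of $0\to C\xrightarrow{t}C\to C/tC\to0$. For $i\neq0$, Lemma \ref{lem:koszul} gives $H^i(C)=tH^i(C)$, and hence $H^i(C)=0$ since $w(t)<0$. What remains is
\[
0\longrightarrow\cW\xrightarrow{\ t\ }\cW\longrightarrow\cS(\cL^\perp/\cL)\longrightarrow0.
\]
By the same bound on $w$, a homogeneous lift of a homogeneous basis of $\cS(\cL^\perp/\cL)$ is an $R$-basis of $\cW$. Since $\Delta>0$ on $\cL^\perp/\cL$, this basis has finitely many elements of each weight $\Delta$.
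\end{proof}

\subsection{Comparison of two reductions}
A \emph{formal element} of $C$ is a compatible sequence of elements of the quotients $C/t^NC$, $N\geq1$. Formal isomorphisms are defined in the same way and are always $R$-linear.

To treat ordinary and SUSY data together, put
\[
(T,\ \mu,\ \ad a)=(\partial,\ \sd,\ a_{(0)})\qquad\text{or}\qquad(T,\ \mu,\ \ad a)=(D,\ d,\ (Da)_{(0)}),
\]
respectively. In both cases $Q=\ad\mu$ and $\ad(Ta)=0$, and $\ad a$ is a derivation supercommuting with $T$. Skew-symmetry gives
\begin{equation}\label{eq:skew}
(\ad a)\mu\equiv\pm Qa\pmod{TC},
\end{equation}
with the sign $+$ when $a$ has the parity of $\mu$. Note also that $T$ is injective on each component of $C/tC$ of nonzero charge, because the kernel of $\partial$ on a free field algebra is spanned by the vacuum.

\begin{lemma}\label{lem:rigid}
Let $\mu'$ be a formal element with the same parity, charge and weights as $\mu$. Assume that $\mu'\equiv\mu$ modulo $t$ and $(\ad\mu')\mu'=0$. Then there is a graded formal automorphism of $C$, commuting with $T$, which conjugates $\ad\mu'$ to $Q$.
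\end{lemma}

\begin{proof}
Suppose that $\mu'\equiv\mu$ modulo $t^nC+TC$ for some $n\geq1$. Modulo $t^{n+1}$, write $\mu'=\mu+t^ny+Ts$ with $y$ and $s$ homogeneous of charge $1$. By \eqref{eq:skew}, the equation $(\ad\mu')\mu'=0$ gives
\[
2t^nQy\in Ts'+t^{n+1}C
\]
for some $s'$ of charge $2$. The injectivity of $T$ modulo $t$ implies $s'\in t^nC$. So $Qy=Tv$ in $C/tC$, for some $v$ of charge $2$.

We now work in $C/tC$. From $TQv=0$ we get $Qv=0$, and Lemma \ref{lem:koszul} gives $v=Qv'$. Then $y\pm Tv'$ is closed for a suitable sign. By Lemma \ref{lem:koszul} again, it equals $Qz$ for a homogeneous $z$ of charge $0$.

Lift $z$ to a homogeneous element of $C$. Then $t^n\ad z$ is an even derivation preserving the charge and the weights. By \eqref{eq:skew}, one of the automorphisms $\exp(\pm t^n\ad z)$ maps $\mu'$ to an element congruent to $\mu$ modulo $t^{n+1}C+TC$. This automorphism is the identity modulo $t^n$, so the composition over all $n$ is a well-defined formal automorphism. It maps $\mu'$ to $\mu$ modulo the image of $T$, on which $\ad$ vanishes.
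\end{proof}

\begin{proposition}\label{prop:compare}
Let $(V_i,\cL_i,\sd_i)$, $i=1,2$, be regular data. Assume one of the following.
\begin{enumerate}[(a)]
\item We have $\ch\cL_1=\ch\cL_2$, and there is a graded $R$-linear isomorphism $V_1\simeq V_2$ which maps $\cE_1$ onto $\cE_2$ modulo $t$. Moreover, $V_2$ has a tensor factor generated by one odd field $\xi\in\cE_2$ of weights $(\frac12,\frac12)$ with $[\xi{}_\lambda\xi]=1$.
\item Both are SUSY data on the same family with the same $D$ and $\cE^\flat$, and $\ch\cL_1^\flat=\ch\cL_2^\flat$.
\end{enumerate}
Then $\cW_1\simeq\cW_2$ as graded vertex algebras over $R$. In case (b) the isomorphism commutes with $D$.
\end{proposition}

\begin{proof}
Identify $V_1$ and $V_2$ with one algebra $V$. Modulo $t$, both $\cL_i$ are then subspaces of the same space $\cE\subset V/tV$.

\emph{The linear problem.} In case (a), let $G$ be the group of graded isometries of $\cE$ that fix $\rad\omega$ pointwise. Choose graded decompositions
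\[
\cE=\cL_i\oplus\cL_i^*\oplus\cE_i''\oplus\rad\omega,
\]
with $\cL_i^*$ isotropic and dual to $\cL_i$, and with $\cE_i''$ nondegenerate and orthogonal to $\cL_i\oplus\cL_i^*$. Then $\ch\cE_1''=\ch\cE_2''$. Nondegenerate graded spaces over $\CC$ with the same character are isometric. Hence $g\cL_1=\cL_2$ for some $g\in G$.

In case (b), apply the same definition and argument to $\cE^\flat$ with the odd form $\omega(a,Db)$. We obtain a group $G$ and $g\in G$ with $g\cL_1^\flat=\cL_2^\flat$.

\emph{Lifting $g$.} The group $G$ is an extension of the graded isometry group of the nondegenerate quotient by a vector group. In case (a), that isometry group is a product of general linear groups, a symplectic group, and the orthogonal group of the odd part of weights $(\frac12,\frac12)$. So $G$ is generated by its identity component and the reflection $\xi\mapsto-\xi$, and this reflection is an automorphism of $V$. In case (b), the form pairs the even part with the odd part. The isometry group is then a product of general linear groups, and $G$ is connected. It therefore suffices to lift $\exp X$ for $X\in\operatorname{Lie}G$.

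In $\cS(\cE)$ we have $(ab)_{(0)}c=\omega(b,c)a\pm\omega(a,c)b$ for $a,b,c\in\cE$. In case (a), taking $a$ and $b$ in a complement of the radical gives its whole orthosymplectic Lie superalgebra. Taking $a$ in the radical gives all maps from that complement to the radical. In case (b), the same holds for the odd form, using
\[
(D(ab))_{(0)}c=\pm\omega(Db,c)a\pm\omega(Da,c)b,\qquad a,b,c\in\cE^\flat.
\]
Thus $X$ is the restriction of $\ad q$ for a quadratic element $q$ with the weights of $\mu$.

Lift $q$ to a homogeneous element $\tilde q\in V$. The even derivation $\ad\tilde q$ preserves the $w$-weight spaces of $V/t^NV$, which are finite-dimensional because $w>0$ on $\cE$. So $\exp(\ad\tilde q)$ is a graded formal automorphism of $V$. It lifts $\exp X$ and commutes with $T$.

\emph{Comparing the complexes.} Extend the lift of $g$ to a formal isomorphism $C_1\to C_2$, by identifying the ghosts of a basis with the ghosts of its image under $g$. The image $\mu'$ of $\mu_1$ is congruent to $\mu_2$ modulo $t$ and satisfies $(\ad\mu')\mu'=0$. Lemma \ref{lem:rigid} now gives a formal isomorphism of differential vertex algebras. By \eqref{eq:special} we obtain compatible graded isomorphisms
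\[
\cW_1/t^N\cW_1\simeq\cW_2/t^N\cW_2,\qquad N\geq1.
\]

Fix a pair of weights $(w,\Delta)$. By regularity and $w(t)<0$, the corresponding component of $t^N\cW_i$ is zero for large $N$. So these isomorphisms stabilize on each component and define an $R$-linear bijection $\cW_1\to\cW_2$. It respects all products, and $D$ in case (b), because it does so modulo every $t^N$.
\end{proof}

\section{Relations between W-superalgebras and SUSY W-algebras}\label{sec:main}

In Sections \ref{sec:indep} and \ref{sec:iso}, $f$ is an odd nilpotent with a good grading $\Gamma$, and $\g=\psl(n|n)$ is allowed.

\subsection{Generators and independence of choices}\label{sec:indep}

\begin{theorem}\label{thm:structure}
For every $k\in\CC$, the cohomology $W^k_{N=1}(\g,f)$ is concentrated in charge $0$. As a SUSY vertex algebra it is freely generated by elements $v_a$, where $a$ runs over a homogeneous basis of $\g^f$. For $a\in\g_j$, the element $v_a$ has parity $p(a)+1$ and weight $\frac12-j$. Up to isomorphism of SUSY vertex algebras, $W^k_{N=1}(\g,f)$ does not depend on $\Gamma$ or $\lag$.
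\end{theorem}

\begin{proof}
Let $V\subset V^k_{N=1}(\g)[t^{\pm1}]$ be the $R$-subalgebra generated by
\[
\bar a'=t\bar a-t^{-1}(f|a),\qquad a'=D\bar a'=ta\qquad(a\in\g).
\]
By \eqref{eq:affine},
\[
[\bar a'{}_\lambda\bar b']=(-1)^{p(a)}t^2\ell(a|b),\qquad[\bar a'{}_\lambda b']=\langle a,b\rangle+t\,\overline{[a,b]}{}',\qquad[a'{}_\lambda b']=t[a,b]'+t^2\lambda\ell(a|b).
\]
So $V$ is a family with $\cE^\flat=\bar\g'$, where $\Delta$ comes from $\Gamma$ and
\[
w(t)=-\tfrac14,\qquad w(\bar a')=\tfrac14,\qquad w(a')=\tfrac34.
\]
Take $\cL^\flat=\bar\m'$ and $d=\sum_\alpha\bar u_\alpha'\phi^\alpha+t\,d_{\rm gh}$. This is $t$ times the element \eqref{eq:d} formed with $t^{-2}f$. We get a SUSY datum whose specialization at $t=1$ is the SUSY BRST complex.

By \eqref{eq:split}, $\cL^\perp=\cL\oplus\rad\omega$, and $\rad\omega$ is spanned by the $\bar a'$ and $a'$ with $a\in\g^f$. The hypotheses of Proposition \ref{prop:regular} hold with $\Delta'=\Delta$, since $\g_{>1/4}\subset\m\subset\g_{>0}$. Lift each $\bar a'\in\cW/t\cW$, for $a$ in a basis of $\g^f$, to a homogeneous $v_a\in\cW$. The ordered monomials in the $D^nv_a$ lift a basis of $\cW/t\cW$, so they form an $R$-basis of $\cW$. Setting $t=1$ and using \eqref{eq:special} proves the first three assertions.

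Now let $\m_1$ come from $\Gamma$ and $\m_2$ from a good grading $\Gamma_2$. Assume first that $\Gamma_2$ commutes with $\Gamma$ and that $\m_2$ is $\Gamma$-graded. The two subalgebras define SUSY data $\cL_1$ and $\cL_2$ on the same family $V$. The second is regular by Proposition \ref{prop:regular}, with $\Delta'$ taken from $\Gamma_2$.

Let $\tilde\cL_i$ be the image of $\cL_i$ in $\tilde\cE=\cE/\rad\omega$. It equals its own orthogonal, so it defines a trivial SUSY datum on $R\otimes\cS(\tilde\cE)$. Apply Proposition \ref{prop:compare}(b) to the subspaces
\[
\cL_1\oplus\tilde\cL_2\qquad\text{and}\qquad\cL_2\oplus\tilde\cL_1
\]
in the family $V\otimes\cS(\tilde\cE)$, and set $t=1$. This shows that $\m_1$ and $\m_2$ give isomorphic SUSY vertex algebras.

Taking $\Gamma_2=\Gamma$ proves independence of $\lag$, so we may use the standard choice for every grading. Any two good gradings are given by rational cocharacters of the algebraic group of automorphisms of $\g$ that preserve the form and $\CC f$. After conjugating one of them, they lie in a common maximal torus. We may take the conjugating element to fix $f$, by composing it with an element of that one-parameter subgroup. The two gradings then commute, the standard $\m_2$ is $\Gamma$-graded, and the previous paragraph applies.
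\end{proof}

\subsection{The isomorphism}\label{sec:iso}
Since $F\in\g_{-1}$, we may choose its $\sll(2)$-triple with $H\in\g_0$ and $E\in\g_1$. Then $\Gamma$ commutes with the grading $\g(i)$. It induces weight gradings $\Delta$ on $W^k(\g,F)$ and $\cF(\g_f)$, by $\Delta(J_a)=\Delta(\Phi_a)=1-j$ and $\Delta(\bar a)=\frac12-j$ for $a$ of degree $j$.

\begin{theorem}\label{thm:main}
For every $k\neq-h^\vee$ there is an isomorphism of vertex algebras
\[
W^k_{N=1}(\g,f)\simeq W^k(\g,F)\otimes\cF(\g_f)
\]
which preserves $\Delta$. In particular, $W^k(\g,F)\simeq\operatorname{Com}\big(\cF(\g_f),W^k_{N=1}(\g,f)\big)$.
\end{theorem}

\begin{proof}
We put the two sides into regular data and apply Proposition \ref{prop:compare}(a). In this proof $w(t)=-\frac12$, and all generators have $w=\frac12$. We use the following observation twice. If $\omega$ pairs an isotropic subspace $\cL$ perfectly with a graded subspace $\cL'$, then $\cL\cap\rad\omega=0$ and
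\begin{equation}\label{eq:count}
\ch(\cL^\perp/\cL)=\ch\cE-\ch\cL-\ch\cL'.
\end{equation}

\smallskip
\emph{(Step 1) The SUSY side.} Let $V_1\subset V^k_{N=1}(\g)[t^{\pm1}]$ be generated over $R$ by
\[
\psi_a=\bar a-t^{-1}(f|a),\qquad P_a=ta\qquad(a\in\g).
\]
Their brackets are
\[
[\psi_a{}_\lambda\psi_b]=(-1)^{p(a)}\ell(a|b),\qquad[\psi_a{}_\lambda P_b]=\langle a,b\rangle+t\psi_{[a,b]},\qquad[P_a{}_\lambda P_b]=tP_{[a,b]}+t^2\lambda\ell(a|b).
\]
So $V_1$ is a family with $\cE_1=\psi_\g\oplus P_\g$. Put $\cL_1=\psi_\m\oplus P_\m$. It is isotropic. By \eqref{eq:split} and $\omega(P_\g,P_\g)=0$, it is paired perfectly with $\psi_{\m^-}\oplus P_{\m^-}$. Hence
\begin{equation}\label{eq:ch1}
\ch(\cL_1^\perp/\cL_1)=\ch P_{\g^f}+\ch\psi_{\g^f}.
\end{equation}

Form the element \eqref{eq:d} with $t^{-1}f$ in place of $f$. To $Dd$ apply the vertex algebra automorphism of the ghosts given by $\phi^\alpha\mapsto t\phi^\alpha$ and $D\phi_\alpha\mapsto t^{-1}D\phi_\alpha$, which fixes $\phi_\alpha$ and $D\phi^\alpha$. The result is
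\[
\sd_1=\sum_\alpha\big(P_{u_\alpha}\phi^\alpha-(-1)^{p(\alpha)}\psi_{u_\alpha}D\phi^\alpha\big)+t\,Dd_{\rm gh}.
\]
Thus $(V_1,\cL_1,\sd_1)$ is a reduction datum. It is regular by Proposition \ref{prop:regular} with $\Delta'=\Delta$, and $\cW_1/(t-1)\cW_1=W^k_{N=1}(\g,f)$.

\smallskip
\emph{(Step 2) Decoupling the fermions.} The even derivation $\bar f_{(0)}$ is locally nilpotent and kills the fields $J_a$ of Lemma \ref{lem:KT}. Put $\sigma=\exp(t^{-1}\ell^{-1}\bar f_{(0)})$ and $F'=F/\ell$. From \eqref{eq:affine} and $(f|[f,a])=-2(F|a)$ we find
\[
\sigma(\bar a)=\psi_a,\qquad\sigma(a)=a+t^{-1}\ell^{-1}\psi_{[f,a]}-t^{-2}(F'|a).
\]
Since $J_a=\sigma(J_a)=\sigma(a)-\sigma(q_a)$, this gives
\begin{equation}\label{eq:J'}
J'_a:=tJ_a+t^{-1}(F'|a)=P_a+\ell^{-1}\psi_{[f,a]}-t\,\sigma(q_a).
\end{equation}
Here $\sigma(q_a)$ is a quadratic expression in the fields $\psi_\g$. The fields $J'_a$ commute with $\psi_\g$ and satisfy
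\[
[J'_a{}_\lambda J'_b]=-(F'|[a,b])+tJ'_{[a,b]}+t^2\lambda\kappa(a,b).
\]
They generate a family $V_0\subset V^k(\g)[t^{\pm1}]$. By \eqref{eq:J'},
\[
V_1=V_0\otimes\cS(U_1),\qquad U_1=\psi_\g,
\]
and $\cE_1$ agrees with $J'_\g\oplus U_1$ modulo $t$. The form on $U_1$ is nondegenerate because $\ell\neq0$.

\smallskip
\emph{(Step 3) The ordinary side.} Form the neutral fields $\Phi_u$ using $F'$, and put
\[
U_2=\Phi_{\g(1/2)}\oplus\bar\g_f,\qquad V_2=V_0\otimes\cS(U_2),\qquad\cE_2=J'_\g\oplus U_2,\qquad\cL_2=\{J'_u+\Phi_u\mid u\in\n\}.
\]
The fields $t^{-1}(J'_u+\Phi_u)$ are currents of level zero for $\n$. Multiplying their BRST element by $t$ gives
\[
\sd_2=\sum_\alpha(J'_{u_\alpha}+\Phi_{u_\alpha})c^\alpha+t\,\sd_{\rm gh},
\]
where $\{u_\alpha\}$ is now a basis of $\n$. At $t=1$ this is \eqref{eq:KRW} for $F'$. The cohomology of the specialization at $t=1$ is therefore $W^k(\g,F)\otimes\cF(\g_f)$.

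Put $\n'=[E,\g(<0)]$. By the representation theory of $\sll(2)$, we have $\g(\leq\frac12)=\n'\oplus\g^F$, and $\ad F$ maps $\n'$ isomorphically onto $\g(<0)$. So $\omega$ pairs the isotropic subspace $\cL_2$ perfectly with $J'_{\n'}$. Thus $(V_2,\cL_2,\sd_2)$ is a reduction datum. Since $\cE_2=\cL_2\oplus J'_{\g(\leq1/2)}\oplus\bar\g_f$, formula \eqref{eq:count} gives
\begin{equation}\label{eq:ch2}
\ch(\cL_2^\perp/\cL_2)=\ch J'_{\g^F}+\ch\bar\g_f.
\end{equation}

\smallskip
\emph{(Step 4) Comparing characters.} For homogeneous $a$, the fields $J'_a$, $P_a$ and $\psi_{[f,a]}$ have the same parity and weights. The exact sequence \eqref{eq:exact} therefore shows that \eqref{eq:ch1} and \eqref{eq:ch2} are equal:
\begin{equation}\label{eq:equal}
\ch(\cL_1^\perp/\cL_1)=\ch(\cL_2^\perp/\cL_2).
\end{equation}
In particular, $\Delta>0$ on $\cL_2^\perp/\cL_2$. Define $\Delta'(J'_a)=1-i$ for $a\in\g(i)$, and $\Delta'=\frac12$ on $U_2$. Then Proposition \ref{prop:regular} applies, and the second datum is regular.

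\smallskip
\emph{(Step 5) Stabilization.} For a graded space $\cL$, let $\mathbb H(\cL)=\cL\oplus\cL^*$ be the hyperbolic space in which the weights on $\cL^*$ are $1$ minus those on $\cL$. The subspace $\cL\subset\mathbb H(\cL)$ defines a trivial datum. Let $\cL_0$ be an odd line of weights $(\frac12,\frac12)$. Tensor the first datum with the trivial datum of $\cL_2\oplus\cL_0$, and the second with that of $\cL_1\oplus\cL_0$. This changes neither $\cW_1$ nor $\cW_2$, and both new isotropic subspaces have character $\ch\cL_0+\ch\cL_1+\ch\cL_2$.

We have $\ch J'_\g+\ch U_i=\ch\mathbb H(\cL_i)+\ch(\cL_i^\perp/\cL_i)$. So by \eqref{eq:equal}, the nondegenerate spaces
\[
U_1\oplus\mathbb H(\cL_2\oplus\cL_0)\qquad\text{and}\qquad U_2\oplus\mathbb H(\cL_1\oplus\cL_0)
\]
have the same character, and hence are isometric. Such an isometry and the identity of $V_0$ give an isomorphism of the two new families, which matches their generating spaces modulo $t$. The plane $\mathbb H(\cL_0)$ supplies the field $\xi$. Proposition \ref{prop:compare}(a) now gives $\cW_1\simeq\cW_2$, and setting $t=1$ proves the isomorphism. The coset statement follows because the center of $\cF(\g_f)$ is spanned by the vacuum.
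\end{proof}

If $f$ lies in an $\osp(1|2)$ subalgebra, the grading by $H/2$ is good for $f$. In that case $\m=\n$ and $\g_f\simeq\g^f_0$, and $\cF(\g_f)$ is generated by all fields of weight $\frac12$. Thus Theorem \ref{thm:main} contains \eqref{eq:LSS}.

\subsection{Corollaries}
In this subsection $k\neq-h^\vee$, except in the final remark.

\begin{corollary}\label{cor:sc}
For $\g$ and $f$ as in Theorem \ref{thm:intro}, the vertex algebra $W^k(\g,F)\otimes\cF(\g_f)$ has a superconformal vector. If $\g$ belongs to \eqref{eq:list}, the vector can be chosen so that all conformal weight spaces are finite-dimensional and all free generators have weight at least $\frac12$.
\end{corollary}

\begin{proof}
Take the grading of Theorem \ref{thm:exist} with the standard $\lag$. For $\g$ in \eqref{eq:list}, apply Proposition \ref{prop:sc} with $y=x$, together with Theorems \ref{thm:structure} and \ref{thm:main}. For $\psl(n|n)$, take $y=x+s\pi$, where $\pi$ is the projection onto a block of odd size and $s$ is chosen so that $\str y=0$.
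\end{proof}

\begin{corollary}\label{cor:DS}
Let $\g$ belong to \eqref{eq:list} and $[f,f]=0$. Then
\[
W^k_{N=1}(\g,f)\simeq V^k(\g)\otimes\cF\big(\g^f/[f,\g]\big).
\]
In particular, $V^k(\g)$ has a superconformal vector for $\g=\gl(n|n)$, $\sll(n+1|n)$, $\osp(2n|2n)$ and $\osp(2n+1|2n)$. For $D(2,1;\alpha)$, $G(3)$ and $F(4)$, it has one after tensoring with $1$, $3$ and $8$ free fermions, respectively.
\end{corollary}

\begin{proof}
Here $F=0$, so $W^k(\g,F)=V^k(\g)$. For self-commuting $f$ of maximal rank, the Duflo--Serganova reduction $\g^f/[f,\g]$ is zero in the first four cases, and is $\CC$, $\sll(2)$ and $\sll(3)$ in the last three \cite{GHSS22}.
\end{proof}

\begin{corollary}\label{cor:gl}
Let $f\in\gl(M)$ be an odd nilpotent, and let $M_r$ be the span of the top vectors of its Jordan blocks of size $r$. Then $\gl(M)_f\simeq\bigoplus_{r\ \mathrm{odd}}\gl(M_r)$. In particular, if $F\in\gl(n|n)$ is a nilpotent with the same Jordan type $(\nu_1,\nu_2,\dots)$ on $\CC^{n|0}$ and $\CC^{0|n}$, then
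\[
W^k(\gl(n|n),F)\simeq W^k_{N=1}(\gl(n|n),f),
\]
where $f$ has blocks of sizes $2\nu_1,2\nu_2,\dots$.
\end{corollary}

\begin{proof}
Let $\g=\gl(M)$ with the grading \eqref{eq:x}. Since $\g^f\subset\g_{\leq0}$, the space $\g_f$ is the quotient of $\g^f\cap\g_0$ by the radical of the supertrace form. By \eqref{eq:estimate}, $\g^f\cap\g_0\simeq\bigoplus_r\gl(M_r)$. On the $r$-th summand, the supertrace of $M$ is $\sum_{i=0}^{r-1}(-1)^i$ times that of $M_r$. This proves the first claim. For the second, the square of a block of size $2\nu_i$ has one block of size $\nu_i$ in each parity.
\end{proof}

\begin{example}
Let $f\in\gl(n|n)$ be a single block of size $2n$. Then $F$ is principal, and $\g^f$ has one basis vector in each of the degrees $0,-\frac12,\dots,\frac12-n$. So the principal W-superalgebra of $\gl(n|n)$ is freely generated by $2n$ superfields, of weights $\frac12,1,\frac32,\dots,n$. Here $c_{KT}=0$ and $(x|x)=0$, and \eqref{eq:c} gives
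\[
c=\sum_{r=1}^{2n-1}(-1)^r(2n-r)(6r-3)=-3n.
\]
\end{example}

\begin{remark}\label{rem:limits}
Theorem \ref{thm:main} fails at $k=-h^\vee$, already for $f=0$. At that level $V^k_{N=1}(\g)$ has a homomorphism onto $\CC$, while $\cF(\g)$ has none.

Let $f\in\psl(n|n)$ be a nilpotent matrix all of whose blocks have even size. Define an odd matrix $a$ on each block by $af^{2i+1}v=f^{2i}v$ and $af^{2i}v=0$. Then $[f,a]=I$. For any grading inherited from $\gl(n|n)$ with $f$ of degree $-\frac12$, the component of $a$ of degree $\frac12$ is a nonzero element of $\psl(n|n)^f$. So no such grading is good, and the corresponding generator would have weight $0$. We make no claim about $\psl(n|n)$ for such $f$ unless it has some other good grading. As an element of $\gl(n|n)$, it is covered by Corollary \ref{cor:gl}.
\end{remark}

\end{document}
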